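\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Sph}{\mathbb S}
\newcommand{\T}{\mathcal T}
\newcommand{\D}{\mathcal D}
\newcommand{\En}{\mathcal E}
\newcommand{\wo}{\setminus}

\begin{document}

\title[Polynomial loops and $\Hom(C_m,K_n)$]{Polynomial loops in spheres\\ and the colouring complexes $\Hom(C_m,K_n)$}
\author{Claude}
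\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the homotopy type of the complex $\Hom(C_m,K_{n+2})$ for all $m$ and $n$, equivariantly with respect to all automorphisms of both graphs. If $3\nmid m$, it is that of a variety of trigonometric polynomial loops in $\Sph^n$, and also that of the space of periodic or antiperiodic loops of energy less than $(m/3)^2$. If $3\mid m$, it arises from such a variety by attaching a disc bundle over $\Hom(C_3,K_{n+2})$.

For $m=5$ the variety is a Stiefel manifold, and we give a formula for a homeomorphism onto it that respects the full automorphism group.
\end{abstract}

\maketitle

\section{Introduction}

The vertices of the cell complex $\Hom(C_m,K_{n+2})$ are the proper colourings of an $m$-cycle with $n+2$ colours. For odd $m$ these complexes are at the centre of the proof of the Lov\'asz conjecture by Babson and Kozlov \cite{BK07}. Their cohomology groups were computed by Kozlov \cite{Koz08}. Their homotopy types are known for $n=1$ \cite{CK06} and for $m=3,4$ \cite{BK06}. They are also known in the limit $m\to\infty$, where Schultz \cite{Sch09} found the free loop space of $\Sph^n$ and its antiperiodic variant.

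For $m=5$ the complex is a manifold \cite{CL06}. Schultz \cite{Sch08} proved Csorba's conjecture that it is homeomorphic to the Stiefel manifold $V$ of orthonormal $2$-frames in $\R^{n+1}$. Dover and \"Ozayd\i n \cite{DO13} showed that the homeomorphism can be made equivariant for one reflection of the pentagon. We know of no earlier determination of the homotopy type for $m\ge6$ and $n\ge2$.

We extend these results to all cycles and to the whole group $\Gamma_m=\Aut(C_m)\times S_{n+2}$. Throughout $n\ge1$, and $\Sph^n$ is the unit sphere of $W=\{w\in\R^{n+2}:\sum w_c=0\}$. Let $\T_d$ be the space of real trigonometric polynomials $\sum_j\hat g(j)e^{ij\theta}$ with $|j|\le d$ and $j\equiv d\pmod 2$. Put
\[
P_d=\{f\in\T_d\otimes W: |f(\theta)|=1\text{ for all }\theta\}.
\]
Then $P_{-1}=\emptyset$, $P_0=\Sph^n$, and $P_1=V$, a frame being identified with the great circle $a(\theta)=a_1\cos\theta+a_2\sin\theta$. Let $\Pi_a$ be the plane of $a$. For $d\ge1$ let $\nu_d$ be the vector bundle over $V$ with fibres $\T_{d-2}\otimes\Pi_a^\perp$, which has rank $(d-1)(n-1)$. We will construct a map $\alpha$ from its sphere bundle to $P_{d-2}$ such that $P_d\simeq P_{d-2}\cup_\alpha D(\nu_d)$.

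A point $x$ of $\Hom(C_m,K_{n+2})$ assigns a probability vector $x_v\in\R^{n+2}$ to each vertex $v$. For $m\in\{3,5\}$ we write
\begin{equation}\label{eq:kappa}
\tilde\kappa_m(x)(\theta)=\sum_{v\in\Z/m}(-1)^v\cos(\theta-\pi v/m)\,x_v=(\cos\theta,\sin\theta)\,Y
\end{equation}
with a $2\times(n+2)$ matrix $Y$. It has rank $2$, and we put $\kappa_m(x)=(YY^T)^{-1/2}Y\in V$.

\begin{thm*}[\ref{thm:main}]
Let $m\ge3$, and let $d$ be the largest integer with $d\le m/3$ and $d\equiv m\pmod2$. There is a $\Gamma_m$-homotopy equivalence
\[
\Hom(C_m,K_{n+2})\simeq
\begin{cases}
P_d,&3\nmid m,\\
P_{d-2}\cup_\alpha D(\kappa_3^*\nu_d),&3\mid m.
\end{cases}
\]
In the first case the complex is also $\Gamma_m$-homotopy equivalent to the space of $H^1$-maps $\gamma\colon\R\to\Sph^n$ with $\gamma(\theta+\pi)=(-1)^m\gamma(\theta)$ and $\frac1\pi\int_0^\pi|\gamma'|^2<(m/3)^2$.
\end{thm*}

For example $\Hom(C_7,K_{n+2})\simeq V$, and in general the cycles of lengths $3d+2$ and $3d+4$ give homotopy equivalent complexes. For $m\ne5$ and $n\ge2$ the complex is not a pl-manifold \cite{CL06}, and we make no claim about its homeomorphism type. For the pentagon we obtain the following.

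\begin{thm*}[\ref{thm:pentagon}]
The map $\kappa_5\colon\Hom(C_5,K_{n+2})\to V$ is a $\Gamma_5$-equivariant homeomorphism.
\end{thm*}

The number $m/3$ enters as follows. If the vertex $v$ is given the sign $(-1)^v$, then a colour class changes sign at most $m/3$ times around the cycle. It can therefore be represented by a polynomial in $\T_d$. In Section~\ref{sec:signs} we turn this observation into an equivalence between $\Hom(C_m,K_{n+2})$ and the space
\[
R_d=\{f\in\T_d\otimes W: f(\theta)\ne0\text{ for all }\theta\},
\]
from which a closed subset has to be removed if $3\mid m$. Section~\ref{sec:loops} studies $R_d$ by means of a flow. Section~\ref{sec:main} combines the two and treats the pentagon by a rigidity argument for inscribed polygons.

Several ideas have predecessors. The description of a colouring by its colour classes is used in \cite{CL06,Sch08}, and sign vectors of polynomials are related to stable subsets of cycles in \cite{Sch11}. The cohomology of $R_d$ was computed by Vassiliev \cite{Vas14}. Its based versions were compared with loop spaces by Kozlowski and Yamaguchi \cite{KY00} and by Mostovoy \cite{Mos01}, who also passes from polynomials to their sign changes. Our flow and the filtration by the $P_d$ are modelled on the energy flow and the polynomial filtrations of loop groups and loop spaces of symmetric spaces \cite{PS86,Mit88}.

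\section{Preliminaries}

\subsection{Graph complexes and group actions}
We realise $\Hom(C_m,K_{n+2})$ as the set of non-negative matrices $x=(x_{v,c})$, $v\in\Z/m$, $1\le c\le n+2$, with
\[
\sum_cx_{v,c}=1,\qquad x_{v,c}\,x_{v+1,c}=0 .
\]
Its cells are indexed by the supports $\psi(v)=\{c:x_{v,c}>0\}$, which we call \emph{multi-colourings}. The group $\Aut(C_m)$ is generated by $\rho$ and $\sigma$, where $(\rho x)_v=x_{v-1}$ and $(\sigma x)_v=x_{-v}$. On functions $f\colon\R\to\R^{n+2}$ with $f(\theta+\pi)=(-1)^mf(\theta)$ we let it act by
\[
(\rho f)(\theta)=-f(\theta-\pi/m),\qquad(\sigma f)(\theta)=f(-\theta).
\]
In both cases $S_{n+2}$ permutes the coordinates. The maps $\tilde\kappa_m$ and $\kappa_m$ are equivariant.

\subsection{Equivariant homotopy equivalences}
Let $\Gamma$ be a finite group. We abbreviate ``$\Gamma$-homotopy equivalence'' to \emph{$\Gamma$-equivalence}. Our spaces are smooth $\Gamma$-manifolds, invariant semialgebraic subsets of representations, or are obtained from these by attaching disc bundles. They have the homotopy types of $\Gamma$-CW complexes. So a $\Gamma$-map between them is a $\Gamma$-equivalence if it is a weak equivalence on the fixed sets of all subgroups. We use three criteria. Weakly contractible spaces are understood to be non-empty.

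\begin{lem}[{\cite[Lemma~2.2]{Wei05}}]\label{lem:fibres}
Let $X$ and $Y$ be manifolds and $E\subset X\times Y$ open. If all fibres of the projection $E\to X$ are weakly contractible, then it is a weak equivalence.
\end{lem}

Indeed, the projection is a Serre microfibration, and the cited lemma says that a microfibration with weakly contractible fibres is a Serre fibration.

\begin{lem}[{\cite[Thm.~6]{McC66}}]\label{lem:cover}
Let $p\colon X\to Y$ be a map, and suppose that $Y$ has an open cover which is closed under non-empty finite intersections. If $p^{-1}(O)\to O$ is a weak equivalence for each member $O$ of the cover, then so is $p$.
\end{lem}

\begin{lem}\label{lem:attract}
Let $A\subset X$ be invariant semialgebraic sets with $A$ compact. Suppose that an equivariant semiflow on $X$ maps $A$ into itself and eventually carries each compact set into each neighbourhood of $A$. Then $A\to X$ is a $\Gamma$-equivalence.
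\end{lem}

\begin{proof}
For a subgroup $H$, some neighbourhood of $A^H$ in $X^H$ deformation retracts to $A^H$. The semiflow moves every map from $(D^k,\partial D^k)$ to $(X^H,A^H)$ into this neighbourhood.
\end{proof}

\subsection{Trigonometric polynomials}
A \emph{period} is a half-open interval of length $\pi$. A non-zero element of $\T_d$ has at most $d$ zeros in a period, counted with multiplicities.

Let $A^+,A^-\subset\R$ be disjoint closed sets, which are preserved by $\theta\mapsto\theta+\pi$ if $d$ is even and exchanged if $d$ is odd. Their number of \emph{alternations} is the largest $s$ for which there are points $\theta_0<\dots<\theta_s=\theta_0+\pi$ that lie alternately in $A^+$ and $A^-$. It is $0$ if there are no such points. Unless both sets are empty, $s\equiv d\pmod 2$.

\begin{lem}\label{lem:interpolate}
If $s\le d$, there is a $g\in\T_d$ that is positive on $A^+$ and negative on $A^-$.
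\end{lem}

\begin{proof}
If both sets are empty, take $g=0$. Otherwise choose a point $\beta_i$ in each of the $s$ gaps between $A^+$ and $A^-$ modulo $\pi$, and take $g=\pm\prod_i\sin(\theta-\beta_i)\in\T_s\subset\T_d$.
\end{proof}

\section{Colourings and sign patterns}\label{sec:signs}

In this section $m\ge3$, $\Gamma=\Gamma_m$, and $d$ is the largest integer with $3d\le m$ and $d\equiv m\pmod2$. Let $U\subset\T_d^{\,n+2}$ be the open set of those $f=(f_c)$ which have a positive and a negative coordinate at every $\theta$. Thus $R_d=\{f\in U:\sum f_c=0\}$.

\subsection{Compatible subdivisions}
Let $\D$ be the convex set of strictly increasing sequences $t=(t_v)_{v\in\Z}$ with $t_{v+m}=t_v+\pi$, ordered coordinatewise. We put
\[
J_v(t)=[t_v,t_{v+1}],\qquad\mu(t)=\sum_{v=1}^mt_v-\frac{\pi m}2,\qquad\D_0=\mu^{-1}(0).
\]
The group acts by $(\rho t)_v=t_{v-1}+\pi/m$ and $(\sigma t)_v=-t_{1-v}$, and $S_{n+2}$ acts trivially. Rotations preserve the order and $\mu$, while reflections reverse the order and the sign of $\mu$. The point $t^0_v=\pi(v-\frac12)/m$ of $\D_0$ is fixed by $\Gamma$. The \emph{shift} $(t_v)\mapsto(t_{v+2})$ commutes with rotations and increases $\mu$ by $2\pi$.

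\begin{defn}
A compact interval $I$ is \emph{$v$-good} for $f\in U$ if there is a colour $c$ with $(-1)^vf_c>0$ on $I$. We put
\begin{align*}
T(f)&=\{t\in\D: J_v(t)\text{ is $v$-good for all }v\},\\
E&=\{(t,f)\in\D_0\times U:t\in T(f)\}.
\end{align*}
\end{defn}

Being $v$-good is an open condition on $(f,I)$, and it passes to subintervals. For a given $f\in U$, all sufficiently short intervals are $v$-good for every $v$. In particular $E$ is open in $\D_0\times U$.

We define a $\Gamma$-map $e\colon E\to\Hom(C_m,K_{n+2})$ by normalising the rows of the matrix
\[
\max\Bigl(0,\ \min_{\theta\in J_v(t)}(-1)^vf_c(\theta)\Bigr).
\]
Consecutive rows have disjoint supports, because consecutive intervals share a point.

\begin{prop}\label{prop:e}
The map $e$ is a $\Gamma$-equivalence.
\end{prop}

\begin{proof}
Let $H\le\Gamma$, and let $\psi$ be an $H$-invariant multi-colouring. The $H$-fixed points whose support contains $\psi$ form an open set, star-shaped about the barycentre of the cell $\psi$. These sets cover the fixed set and are closed under non-empty intersections. By Lemma~\ref{lem:cover} it suffices to show that $E_\psi^H$ is weakly contractible, where
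\[
E_\psi=\{(t,f)\in\D_0\times U:(-1)^vf_c>0\text{ on }J_v(t)\text{ whenever }c\in\psi(v)\}.
\]

Let $J_v^*(t)$ be the interval from the midpoint of $J_{v-1}(t)$ to that of $J_{v+1}(t)$. Put
\[
S_\psi=\{(t,h)\in\D_0\times\T_d^{\,n+2}:(-1)^vh_c>0\text{ on }J^*_v(t)\text{ whenever }c\in\psi(v)\}.
\]
The $J_v^*$ with even $v$ cover $\R$, and so do those with odd $v$. Hence $S_\psi\subset E_\psi$.

For a colour $c$ let $A_c^\pm$ be the union of the $J_v^*$ with $c\in\psi(v)$ and $(-1)^v=\pm1$. Two such indices of opposite parity differ by at least $3$. So $A_c^+$ and $A_c^-$ are disjoint and have at most $m/3$, hence at most $d$, alternations. By Lemma~\ref{lem:interpolate} the convex fibres of $S_\psi\to\D_0$ are non-empty. By averaging the same holds for $S_\psi^H\to\D_0^H$. Thus $S_\psi^H$ is weakly contractible by Lemma~\ref{lem:fibres}.

It remains to deform a compact set $K\subset E_\psi^H$ into $S_\psi^H$. Choose $\varepsilon>0$ such that $\max_cf_c(\theta)\ge\varepsilon$ and $\min_cf_c(\theta)\le-\varepsilon$ for all $(t,f)\in K$ and all $\theta$. Call $h$ \emph{adapted} to $(t,f)$ if $(t,h)\in S_\psi$ and, for all $v$ and $c$,
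\[
\theta\in J_v(t),\quad(-1)^vf_c(\theta)\le-\varepsilon\quad\Longrightarrow\quad(-1)^vh_c(\theta)<0.
\]
In that case the segment from $(t,f)$ to $(t,h)$ lies in $E_\psi$. Indeed, at $\theta\in J_v$ the colours in $\psi(v)$ keep the sign $(-1)^v$, and some other colour keeps the opposite sign.

To find an adapted $h$, add to $A_c^\pm$ the points of the intervals $J_v$ with $(-1)^v=\mp1$ at which $\pm f_c\ge\varepsilon$. The enlarged sets are closed. They are disjoint, because for $c\in\psi(v)$ the set $J_v^*$ meets no interval of the parity of $v$ except $J_v$, and on $J_v$ the sign of $f_c$ is $(-1)^v$. In an alternating sequence, a point of such a $J_v^*$ can be moved into $J_v$ without changing the order. After these moves $f_c$ alternates in sign along the sequence. So there are at most $d$ alternations, and Lemma~\ref{lem:interpolate} applies.

Being adapted is a convex condition on $h$ and an open condition on $(t,f)$. Averaging and a partition of unity give an adapted, $H$-fixed $h$ that depends continuously on $(t,f)\in K$. The segments form the required deformation.
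\end{proof}

\subsection{Barriers}
We turn to the projection $E\to U$.

\begin{defn}
A \emph{barrier} for $f\in U$ is a $b\in\D$ such that $J_v(b)$ is not $v$-good for any $v$.
\end{defn}

\begin{lem}\label{lem:barrier}
Let $b$ be a barrier for $f$.
\begin{enumerate}
\item We have $m=3d$. Let $h_j\in\T_d$, $j\in\Z/3$, have the zeros $b_{j+3i}$, $i\in\Z$, and the sign $(-1)^j$ on $(b_j,b_{j+3})$. Then every non-zero $f_c$ is a positive multiple of some $h_j$, and all three $h_j$ occur. Conversely, $b$ is a barrier for every tuple of this form.
\item The barriers for $f$ are the images of $b$ under the powers of the shift.
\item If $t\in T(f)$, then either $t_v<b_v$ for all $v$ or $t_v>b_v$ for all $v$.
\end{enumerate}
\end{lem}

\begin{proof}
A non-zero $f_c$ has a zero in each interval $[b_v,b_{v+2}]$, for otherwise it would show that $J_v(b)$ is $v$-good or that $J_{v+1}(b)$ is $(v+1)$-good. A point lies in at most three of these intervals, and in three only if it is one of the $b_v$. Counting over a period gives $m\le3d$.

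So equality holds throughout: $f_c$ has $d$ simple zeros in a period, all among the $b_v$, and exactly one in each $[b_v,b_{v+2}]$. They are therefore the $b_{j+3i}$ for some $j$. The sign of $f_c$ is forced by the fact that $J_{j+1}(b)$ is not $(j+1)$-good. Since both signs occur in $f(b_j)$, both $h_{j+1}$ and $h_{j+2}$ occur. The converse is immediate.

The set $\{b_v\}$ is determined by $f$. So is the parity of each index, since $h_v$ changes to the sign $(-1)^v$ at $b_v$. This proves (2).

If $t_v\le b_v$, then $t_{v+1}<b_{v+1}$, since otherwise $J_v(b)\subset J_v(t)$. Now (3) follows by periodicity.
\end{proof}

Let $Z_m\subset U$ be the set of tuples that have a barrier. We define
\[
\omega\colon Z_m\to\R/2\pi\Z,\quad\omega(f)=\mu(b),\qquad\qquad\Sigma_m=\omega^{-1}(0).
\]
If $f^k\to f$ in $U$, then a limit of barriers for the $f^k$ is a barrier for $f$, because goodness is open and points are good. Hence $Z_m$ and $\Sigma_m$ are closed and $\omega$ is continuous. Both sets are $\Gamma$-invariant, and they are empty if $3\nmid m$.

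\begin{prop}\label{prop:proj}
The projection $E\to U$ has the image $U\wo\Sigma_m$ and is a $\Gamma$-equivalence onto it.
\end{prop}

\begin{proof}
For $f\in\Sigma_m$ the fibre $T(f)\cap\D_0$ is empty by Lemma~\ref{lem:barrier}(3). Let $H\le\Gamma$ and $f\in(U\wo\Sigma_m)^H$. By Lemma~\ref{lem:fibres} it suffices to show that $T(f)^H\cap\D_0$ is weakly contractible. Let $H^+\le H$ consist of the elements that act on $C_m$ by rotations.

\emph{Step 1: $T(f)$ is not empty.} Choose $c$ with $f_c\ne0$. If $f_c$ has no zeros, then $m$ is even, and we take one long interval and $m-1$ short ones. Otherwise we surround each zero by two short intervals if $f_c$ changes sign there, and by one if it does not. Together with the intervals in between, this makes at most $3d\le m$ intervals in a period, and their number has the parity of $m$. We cut a short interval further to obtain exactly $m$. The intervals can now be indexed so that $(-1)^vf_c>0$ on each long interval $J_v$. The short ones are good for both parities.

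\emph{Step 2: a lattice.} The set $T(f)$ is closed under the coordinatewise minimum $\wedge$ and maximum $\vee$, since each of $J_v(t\wedge t')$ and $J_v(t\vee t')$ lies in $J_v(t)$ or in $J_v(t')$.

If $f$ has barriers, let $b^\pm$ be the two consecutive ones with $\mu(b^-)<0<\mu(b^+)$. Otherwise put $b^\pm=\pm\infty$. Let
\[
L=\{t\in T(f)^{H^+}:b^-<t<b^+\},\qquad L_0=L\cap\D_0 .
\]
By Lemma~\ref{lem:barrier}(3) we have $L_0=T(f)^{H^+}\cap\D_0$. The lattice $L$ is not empty, as it contains a suitable shift of the minimum of any $H^+$-orbit in $T(f)$.

\emph{Step 3: monotone paths.} We claim that each $t\in L$ starts an increasing path in $L$ that tends to $b^+$. Put
\[
\lambda_v=\sup\{\lambda\le t_{v+1}-t_v:[t_{v-1},t_v+\lambda]\text{ is $(v-1)$-good}\}>0 .
\]
The segment from $t$ to $(t_v+\lambda_v/2)_v$ lies in $T(f)^{H^+}$. It cannot pass a barrier, so it lies in $L$. Iteration gives an increasing path. If the path is unbounded, then all its coordinates tend to $\infty$ and $b^+=\infty$.

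Otherwise it has a weakly increasing limit $b$, and all $\lambda_v$ tend to $0$. Since goodness is open, for each $v$ either $b_v=b_{v+1}$ or $[b_{v-1},b_v]$ is not $(v-1)$-good. Points are good, so $b_{v-1}=b_v$ would imply $b_v=b_{v+1}$, and by induction contradict $b_{v+m}=b_v+\pi$. Hence $b$ is a barrier, and $b=b^+$. Symmetrically, $t$ starts a decreasing path that tends to $b^-$.

\emph{Step 4: the contraction.} By Step 3 there is a non-decreasing path $\gamma\colon\R\to L$ with limits $b^\pm$ at $\pm\infty$ and $\mu(\gamma(0))=0$. For $t\in L_0$ and $w\ge0$, the points
\[
\bigl(t\vee\gamma(a)\bigr)\wedge\gamma(a+w),\qquad-w\le a\le0,
\]
form a non-decreasing path in $L$ from a point $\le\gamma(0)$ to a point $\ge\gamma(0)$. Exactly one point $c_w(t)$ of this path has $\mu=0$. By uniqueness and compactness it depends continuously on $(w,t)$. The map $c_0$ is constant, and on a given compact set $c_w$ is the identity for large $w$. So $L_0$ is weakly contractible, which settles the case $H=H^+$.

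Now let $\iota\in H\wo H^+$. It acts on $L$ as an order-reversing involution. As $L_0$ is weakly contractible, there is a map $\Sph^m\to L_0$ that carries the antipodal map to $\iota$. By the Borsuk--Ulam theorem, applied to $t\mapsto t-\iota t\in\R^m$, the involution has a fixed point in $L_0$. We take it as $\gamma(0)$ and choose $\gamma$ with $\gamma(-s)=\iota\gamma(s)$. Then the $c_w$ commute with $\iota$, so they contract the compact subsets of $L_0^\iota=T(f)^H\cap\D_0$.
\end{proof}

\subsection{Normalising the sum}

\begin{prop}\label{prop:sum}
The space $R_d\wo\Sigma_m$ is a $\Gamma$-deformation retract of $U\wo\Sigma_m$.
\end{prop}

\begin{proof}
For $f\in U$ put $g=\sum f_c$. With $\|\cdot\|$ the $L^2$-norm on a period, solve
\[
\frac{\partial f^s_c}{\partial s}=-\frac{\|f_c^s\|}{\sum_k\|f_k^s\|}\,g,\qquad f^0=f .
\]
Then $\sum f_c^s=(1-s)g$. Let $0\le s\le1$. At a point where $g>0$ no coordinate increases, so a negative coordinate persists. A positive one exists because the sum is non-negative. The case $g<0$ is symmetric, and nothing changes where $g=0$. Hence the solution exists on $[0,1]$ and defines a $\Gamma$-deformation retraction of $U$ onto $R_d$. This suffices if $3\nmid m$.

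Let $m=3d$. By uniqueness of solutions, a relation $f_c^s=rf_k^s$ with $r\ge0$ holds for all $s$ if it holds for one. Simple zeros and their order are stable under perturbation. So Lemma~\ref{lem:barrier}(1) shows that the closed set $\{s:f^s\in Z_m\}$ is also open. Thus the deformation preserves $Z_m$ and its complement.

On $Z_m\times[0,1]$ let $\delta(f,s)$ be the continuous real lift of $\omega(f^s)-\omega(f)$ that vanishes for $s=0$. Extend it by zero to $U\times\{0\}$ and $R_d\times[0,1]$, and then by Tietze's theorem to $U\times[0,1]$. After averaging, $\delta$ is invariant under $\rho$ and $S_{n+2}$ and changes sign under $\sigma$. The homotopy
\[
(f,s)\mapsto f^s\bigl(\theta+\delta(f,s)/m\bigr)
\]
is again a $\Gamma$-deformation retraction onto $R_d$, and it preserves $Z_m$, its complement, and $\omega$.
\end{proof}

\begin{cor}\label{cor:model}
There is a $\Gamma_m$-equivalence $\Hom(C_m,K_{n+2})\simeq R_d\wo\Sigma_m$. For $m=3$ the map $\tilde\kappa_3$ is such an equivalence.
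\end{cor}

\begin{proof}
Combine Propositions \ref{prop:e}, \ref{prop:proj} and \ref{prop:sum}. For $m=3$ each colour is used at one vertex at most. So $\tilde\kappa_3(x)$ has no zeros, and it follows directly from \eqref{eq:kappa} that $x\mapsto(t^0,\tilde\kappa_3(x))$ is a section of $e$.
\end{proof}

\section{Polynomial loops}\label{sec:loops}

Graphs play no role in this section. Let $d\ge0$. All constructions commute with $O(W)$ and with the substitutions $\theta\mapsto\pm\theta+\varphi$, and $\Gamma$ is any finite group that acts through these symmetries. The inner product of $W$ is extended complex bilinearly.

\subsection{A flow}
For $f\in R_d$ put
\[
\ell=\log|f|,\qquad\Omega=\frac{f'f^T-ff'^T}{|f|^2},\qquad B=\Omega+\ell'\id .
\]
These functions are real analytic and $\pi$-periodic, and $f'=Bf$. Write $B=B^++B^-$, where $B^\pm$ consists of $\frac12\hat B(0)$ and the terms of the Fourier series with positive, respectively negative, frequency. The function
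\begin{equation}\label{eq:two}
i(B^+-B^-)f=2iB^+f-if'=if'-2iB^-f
\end{equation}
is real. By the second expression it has no frequencies below $-d$, and by the third it has none above $d$. Therefore
\[
X(f)=i(B^+-B^-)f-\hat\ell(0)f
\]
is a smooth equivariant vector field on $R_d$. Its definition does not involve $d$, so it is tangent to $R_{d-2}$.

\begin{prop}\label{prop:flow}
The flow of $X$ exists for all times $s\ge0$ and preserves $P_d$. Along it $\|\ell\|_\infty$ is bounded by twice its initial value and tends to $0$, uniformly for initial values in a compact set. The inclusion $P_d\to R_d$ is a $\Gamma$-equivalence.
\end{prop}

\begin{proof}
Since $\Omega^\pm$ is skew-symmetric,
\[
\partial_s\ell=\frac{\langle f,X(f)\rangle}{|f|^2}=-\sum_{k\ne0}|k|\,\hat\ell(k)e^{ik\theta}-\hat\ell(0).
\]
So $\ell$ at time $s$ is the Poisson integral of its initial value at radius $e^{-s}$, minus $1-e^{-s}$ times its initial mean. This gives the assertions on $\ell$. The subsets of $R_d$ given by an upper bound on $\|\ell\|_\infty$ are compact. Hence the flow exists for all $s\ge0$, and Lemma~\ref{lem:attract} applies.
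\end{proof}

\subsection{Loops of maximal winding}
Let $d\ge1$. For $f\in R_d$ and an orthonormal pair $e=(e_1,e_2)$ in $W$ we write
\[
u=\langle f,e_1\rangle+i\langle f,e_2\rangle=e^{-id\theta}p(e^{2i\theta}),
\]
where $p(z)=p_dz^d+\dots+p_0$ is a complex polynomial.

Let $M\subset R_d$ be the set of those $f$ that take values in a plane and turn through the angle $d\pi$ in a period. By the argument principle this means that, for a suitably oriented basis $e$ of the plane, $p$ has $d$ zeros in the open unit disc. The argument of $u$ is then strictly increasing, since $\re\bigl(z/(z-z_0)\bigr)>\frac12$ for $|z_0|<|z|=1$.

The set $M$ is closed in $R_d$ and open in the manifold of tensors of rank $2$ in $\T_d\otimes W$. It contains $V_d=\{a(d\theta):a\in V\}$, and its normal space at $a(d\theta)$ is $\T_{d-2}\otimes\Pi_a^\perp$. We identify $V$ with $V_d$, and $\nu_d$ with the restriction of the normal bundle of $M$. This specifies the action of $\Gamma$ on $\nu_d$.

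\begin{prop}\label{prop:complement}
We have $P_d\cap M=V_d$, and the inclusions of $P_{d-2}$ into $P_d\wo M$ and into $R_d\wo M$ are $\Gamma$-equivalences.
\end{prop}

\begin{proof}
Put $A=\exp(-\hat\ell(0))\hat f(d)\in W\otimes\C$, and
\[
r_e(f)=|\langle A,e_1+ie_2\rangle|=\exp(-\hat\ell(0))\,|p_d|,\qquad r(f)=\max_er_e(f).
\]
Jensen's formula and $|u|\le|f|$ give $r\le1$, with equality exactly on $M$. For $f\in P_d\cap M$ we get $|p_d|=1$, and Parseval's identity yields $f\in V_d$. Also, $r$ vanishes exactly on $R_{d-2}$.

The last expression in \eqref{eq:two} shows that along the flow
\[
\partial_sA=-dA-i\hat\Omega(0)A .
\]
Suppose that $e$ maximises $r_e(f)$ and that $r(f)>0$. Varying $e_1$ and $e_2$ orthogonally to their span shows that $A$ lies in the complexification of this span. On that plane the compression of the skew matrix $\hat\Omega(0)$ is $\lambda_e$ times the rotation by a right angle, where
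\[
\lambda_e=\langle\hat\Omega(0)e_1,e_2\rangle=\frac1\pi\int_0^\pi\frac{|u|^2}{|f|^2}\,(\arg u)'\,d\theta .
\]
Hence $\partial_sr_e=(\lambda_e-d)\,r_e$ for maximising $e$. The right derivative of $r$ is the largest of these values.

Each real line in $\C$ that does not contain the whole image of $u$ is met by $u$ at most $d$ times in a period. Integration over all lines through $0$ gives $\int_0^\pi|(\arg u)'|\le d\pi$. Therefore $\lambda_e\le d$ for all $e$. Equality forces $|u|=|f|$ and a total angle $d\pi$, that is, $f\in M$.

It follows that $r$ does not increase. So the forward orbit of a compact subset of $R_d\wo M$ stays in a compact set of the form $\{\|\ell\|_\infty\le\text{const},\ r\le r_0\}$ with $r_0<1$. On this set $\lambda_e-d$ has a negative upper bound. Thus $r$ and $\ell$ tend to $0$ uniformly, and Lemma~\ref{lem:attract} applies to both inclusions.
\end{proof}

\begin{lem}\label{lem:top}
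Define $\tau\colon M\to R_1$ by $\tau(f)=\hat f(d)e^{i\theta}+\hat f(-d)e^{-i\theta}$. There is an equivariant deformation retraction of $M$ onto the image of the section $a\mapsto a(d\theta)$ which preserves the fibres of $\tau$.
\end{lem}

\begin{proof}
In terms of $p$, the map $\tau$ records the plane and the coefficients $p_d$ and $p_0$. These satisfy $|p_0|<|p_d|$, so $\tau(f)\in R_1$. Put $\beta=p_0/p_d$. The Schur--Cohn recursion writes
\[
p=p_d\,(zq+\beta q^*),\qquad q^*(z)=z^{d-1}\overline{q(1/\bar z)},
\]
with a unique monic $q$ of degree $d-1$. By Rouch\'e's theorem, all zeros of $p$ lie in the open unit disc if and only if those of $q$ do. We multiply the zeros of $q$ by a factor that decreases from $1$ to $0$. This keeps $p_d$ and $p_0$ and ends at $p_dz^d+p_0$. It commutes with multiplication of $p$ by constants, with rotations of $z$, and with conjugation of the coefficients. So it is independent of $e$ and equivariant.
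\end{proof}

\begin{defn}
The map $\alpha\colon S(\nu_d)\to P_{d-2}$ is the composition of
\[
(a,w)\mapsto a(d\theta)+w(\theta)\in R_d\wo M
\]
with a $\Gamma$-homotopy inverse of the inclusion $P_{d-2}\to R_d\wo M$. We use the same letter for its pull-backs.
\end{defn}

\begin{prop}\label{prop:attach}
Let $N\subset M$ be open and invariant. Let $k\colon F\to V_d$ be a $\Gamma$-map from a $\Gamma$-CW complex, which is $\Gamma$-homotopic in $M$ to a $\Gamma$-equivalence $F\to N$. Then
\[
(R_d\wo M)\cup N\simeq_\Gamma P_{d-2}\cup_\alpha D(k^*\nu_d).
\]
In particular $P_d\simeq_\Gamma P_{d-2}\cup_\alpha D(\nu_d)$.
\end{prop}

\begin{proof}
Let $\nu$ be the normal bundle of $M$. An invariant tubular neighbourhood exhibits the left hand side as the homotopy pushout of $R_d\wo M\leftarrow S(\nu|_N)\to N$. We may replace $N$ by $F$. The attaching map is defined over all of $M$, so we may also replace $F\to N$ by $k$. Now apply Proposition~\ref{prop:complement}.

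For the last statement take $N=M$ and $k=\id$. This is possible by Lemma~\ref{lem:top}, since $R_1$ deformation retracts to $V$ by polar decomposition.
\end{proof}

\subsection{Energy}
Let $\Lambda$ be the Hilbert manifold of $H^1$-maps $\gamma\colon\R\to\Sph^n$ with $\gamma(\theta+\pi)=(-1)^d\gamma(\theta)$, and let $\En(\gamma)=\frac1\pi\int_0^\pi|\gamma'|^2$. Subscripts denote sublevel sets of $\En$.

We use the following classical facts, see \cite{Kli78}. The energy satisfies the Palais--Smale condition. Its critical set consists of the non-degenerate manifolds $V_j$ with $j\ge1$ and $j\equiv d\pmod2$, at the levels $j^2$, together with the constant loops if $d$ is even. The negative bundle of the Hessian along $V_j$ is $\nu_j$. Equivariant Morse--Bott theory \cite{Was69} therefore applies.

\begin{prop}\label{prop:energy}
If $d\ge0$ and $d^2<\beta\le(d+2)^2$, then the inclusion $P_d\to\Lambda_{<\beta}$ is a $\Gamma$-equivalence.
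\end{prop}

\begin{proof}
For $d=0$ the only critical points below the level $\beta$ are the constants. Let $d\ge1$. By induction $P_{d-2}\to\Lambda_{<d^2}$ is a $\Gamma$-equivalence; for $d=1$ both spaces are empty. By Parseval's identity $\En\le d^2$ on $P_d$, with equality exactly on $V_d$.

The map $\T_d\otimes W\to\T_{2d}$, $f\mapsto|f|^2$, is a submersion along $V_d$, because $\cos(d\theta)\T_d+\sin(d\theta)\T_d=\T_{2d}$. So near $V_d$ the set $P_d$ is a manifold of dimension $(2n-1)+(d-1)(n-1)$, and its tangent bundle along $V_d$ is $TV_d\oplus\nu_d$. We can thus choose the equivariant Morse coordinates so that, for small $\varepsilon$, the negative disc bundle is $D=P_d\cap\{\En\ge d^2-\varepsilon\}$.

Then $\Lambda_{\le d^2-\varepsilon}\cup D\to\Lambda_{<\beta}$ is a $\Gamma$-equivalence. By Proposition~\ref{prop:complement} and the induction hypothesis, the inclusions of $P_{d-2}$ into $P_d\cap\Lambda_{\le d^2-\varepsilon}$ and into $\Lambda_{\le d^2-\varepsilon}$ are $\Gamma$-equivalences. Attaching $D$ to both spaces gives the claim.
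\end{proof}

\section{$\Hom(C_m,K_{n+2})$}\label{sec:main}

Let $d$ again be the largest integer with $3d\le m$ and $d\equiv m\pmod 2$. It remains to locate $\Sigma_m$ when $m=3d$. In this case $\Gamma_m$ acts on $V_d$ through its quotient $\Gamma_3$, and $\tau$ is equivariant.

\begin{lem}\label{lem:locate}
Let $m=3d$. Then $\Sigma_m\cap R_d\subset M$ and $M\wo\Sigma_m=\tau^{-1}(R_1\wo\Sigma_3)$.
\end{lem}

\begin{proof}
Let $f\in Z_m\cap R_d$. The relation $\sum f_c=0$ makes the polynomials $h_0,h_1,h_2$ of Lemma~\ref{lem:barrier} linearly dependent. So $f$ takes values in a plane $\Pi$, and the non-zero coordinate functionals on $\Pi$ span exactly three rays. The curve $f$ crosses their kernels in cyclic order, $3d$ times in a period. Hence $f\in M$.

Conversely, let $f\in M$ have a plane with this property. The coordinate functionals sum to zero, so the three rays span the dual plane positively. As the argument of $f$ is strictly monotone, the three functionals change sign in cyclic order and in alternating directions. Thus $f\in Z_m$. Since $f$ and $\tau(f)$ have the same plane, it follows for $f\in M$ that $f\in Z_m$ if and only if $\tau(f)\in Z_3$.

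Finally we compare $\omega(f)$ with $\omega(\tau(f))$. Let $b$ be a barrier for $f$, and put $s_j=\sum_{i=0}^{d-1}b_{j+3i}$. Up to a positive factor,
\[
h_j=(-1)^{j+d-1}\prod_{i=0}^{d-1}\sin(\theta-b_{j+3i}).
\]
Its top harmonic is a positive multiple of $(-1)^j\sin(d\theta-b_j')$, where $b'_j=s_j-(d-1)\pi/2$. So $b'$ is a barrier for $\tau(f)$, and
\[
\mu(b')=s_1+s_2+s_3-\frac{3(d-1)\pi}2-\frac{3\pi}2=\mu(b).\qedhere
\]
\end{proof}

\begin{thm}\label{thm:main}
Let $m\ge3$ and $n\ge1$.
\begin{enumerate}
\item If $3\nmid m$, then $\Hom(C_m,K_{n+2})\simeq_{\Gamma_m}P_d\simeq_{\Gamma_m}\Lambda_{<(m/3)^2}$.
\item If $m=3d$, then $\Hom(C_m,K_{n+2})\simeq_{\Gamma_m}P_{d-2}\cup_\alpha D(\kappa_3^*\nu_d)$.
\end{enumerate}
\end{thm}

\begin{proof}
In the first case $\Sigma_m=\emptyset$ and $d<m/3<d+2$. The claim follows from Corollary~\ref{cor:model} and Propositions \ref{prop:flow} and \ref{prop:energy}.

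In the second case put $N=M\wo\Sigma_m$. By Corollary~\ref{cor:model} and Lemma~\ref{lem:locate}, the complex is $\Gamma_m$-equivalent to $(R_d\wo M)\cup N$. By Lemmas \ref{lem:top} and \ref{lem:locate} and the case $m=3$ of Corollary~\ref{cor:model}, the map
\[
\Hom(C_3,K_{n+2})\to N,\qquad x\mapsto\tilde\kappa_3(x)(d\theta),
\]
is a $\Gamma_m$-equivalence. Polar decomposition deforms it within $M$ to $x\mapsto\kappa_3(x)(d\theta)$. Now apply Proposition~\ref{prop:attach}.
\end{proof}

If the group is disregarded, the second case can be made more concrete.

\begin{cor}
Let $d\ge1$ and $n\ge2$, and let $\Sph^{n-1}\subset V$ be a fibre of the projection $V\to\Sph^n$. Then
\[
\Hom(C_{3d},K_{n+2})\simeq\bigl(P_{d-2}\cup_\alpha D(\nu_d|_{\Sph^{n-1}})\bigr)\vee\bigvee_{2^{n+2}-4}\Sph^{d(n-1)} .
\]
\end{cor}

\begin{proof}
The complex $\Hom(C_3,K_{n+2})$ is homotopy equivalent to a wedge of $2^{n+2}-3$ spheres of dimension $n-1$ \cite{BK06}. We have
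\[
\tilde\kappa_3(x)=\bigl(x_0-\tfrac12(x_1+x_2)\bigr)\cos\theta+\tfrac{\sqrt3}2(x_2-x_1)\sin\theta .
\]
On the subcomplex where $x_0$ is the first unit vector, $x_2-x_1$ parametrises a sphere around $0$ in $W\cap\{w_1=0\}$. The coefficient of $\cos\theta$ has first coordinate $1$ there, so it can be deformed linearly to a constant. Hence $\kappa_3$ is onto on $\pi_{n-1}(V)$, which is a cyclic group generated by the fibre.

After a change of basis of the wedge, by Nielsen moves if $n=2$, we may assume that $\kappa_3$ is the inclusion of the fibre on the first sphere and constant on the others. Put $k=(d-1)(n-1)$. Each of the other spheres contributes $D^k\times\Sph^{n-1}$, with $\partial D^k\times\Sph^{n-1}$ projected to $\partial D^k$. This is a sphere of dimension $k+n-1=d(n-1)$. It is attached along the disc $D^k$ over the base point, so it splits off as a wedge summand.
\end{proof}

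\begin{rem}
For $n=1$ the variety $P_d$ consists of $d+1$ circles, one for each winding number, in agreement with \cite{CK06}.
\end{rem}

\subsection{The pentagon}
For $m=5$ we identify $\R^2$ with $\C$. The columns of the matrix $Y=Y(x)$ in \eqref{eq:kappa} are
\[
y_c=\sum_vx_{v,c}\,\varepsilon_v,\qquad\varepsilon_v=e^{6\pi iv/5}.
\]
The $\varepsilon_v$ divide the plane into five sectors, and two of them bound a sector exactly if the corresponding vertices of $C_5$ are not adjacent. So $y_c$ determines the numbers $x_{v,c}$, and $x\mapsto Y(x)$ is injective. The rank of $Y$ is $2$, since a line through $0$ is contained in two closed sectors and these involve at most four of the $\varepsilon_v$.

Let $P$ be a regular pentagon with the edge vectors $\varepsilon_v$. As $\sum y_c=0$, the non-zero $y_c$, ordered by argument, are the edge vectors of a convex polygon $Q(x)$. It can be placed so that it is \emph{inscribed} in $P$, meaning that it lies in $P$ and meets all five closed sides. To see this, cut the side $\varepsilon_v$ into three consecutive, possibly degenerate, segments. Their lengths are the sums of the $x_{v,c}$ over the colours with $y_c$ in the open sector before $\varepsilon_v$, on the ray of $\varepsilon_v$, and in the open sector after it. The $y_c$ in an open sector then form a convex chain that cuts off the corresponding corner of $P$.

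\begin{lem}\label{lem:rigid}
Let $\xi$ be an affine vector field on $\R^2$ whose linear part is diagonalisable over $\R$. If on each closed side of a regular pentagon the normal component of $\xi$ has a zero, then $\xi=0$.
\end{lem}

\begin{proof}
Let $\zeta=e^{2\pi i/5}$. We may assume that the zeros are $\zeta^j(1+is_j)$ with $|s_j|\le\tan36^\circ$, the normals being $\zeta^j$. Write $\xi(z)=a_0+a_1z+a_2\bar z$, and put $\beta=\im a_1$. The eigenvalues of the linear part are $\re a_1\pm\sqrt{|a_2|^2-\beta^2}$. So either $|\beta|<|a_2|$ or $\beta=a_2=0$. With $a_2\zeta^{-2j}=|a_2|e^{i\varphi_j}$ the hypothesis reads
\[
\re(a_0\zeta^{-j})+\re a_1+|a_2|\cos\varphi_j=s_j\,(\beta-|a_2|\sin\varphi_j),\qquad j\in\Z/5 .
\]
If $\beta=a_2=0$, this gives $\xi=0$. Otherwise we multiply by $\cos\varphi_j$ and sum over $j$. The first two terms drop out, and we obtain
\begin{equation}\label{eq:G}
\tfrac52\cot36^\circ\le G(\beta/|a_2|),\qquad G(\eta)=\sum_j|\cos\varphi_j|\,|\eta-\sin\varphi_j| .
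\end{equation}

Both $G(1)$ and $G(-1)$ are values of the function
\[
F(\chi)=\sum_j|\sin(\chi+72^\circ j)|\,\bigl(1-\cos(\chi+72^\circ j)\bigr),
\]
which is even and has period $72^\circ$. For $0\le\chi\le36^\circ$ we pair the terms $\pm j$ and find
\begin{align*}
F(\chi)&=\sin\chi\,(1-\cos\chi)+2(\sin72^\circ+\sin36^\circ)\cos\chi+(\sin72^\circ-\sin36^\circ)\cos2\chi\\
&\le3\sin72^\circ+\sin36^\circ=\tfrac52\cot36^\circ .
\end{align*}
Moreover $G(0)\le\frac52<\frac52\cot36^\circ$. Since $G$ is convex, $G(\eta)<\frac52\cot36^\circ$ for $|\eta|<1$. This contradicts \eqref{eq:G}.
\end{proof}

\begin{thm}\label{thm:pentagon}
For all $n\ge1$ the map $\kappa_5\colon\Hom(C_5,K_{n+2})\to V$ is a $\Gamma_5$-equivariant homeomorphism.
\end{thm}

\begin{proof}
We first show that $\kappa_5$ is locally injective. Suppose that $x^k\ne\tilde x^k$ converge to the same point and have the same image $U_k$. Then $Y(x^k)=S_kU_k$ and $Y(\tilde x^k)=\tilde S_kU_k$, with positive definite symmetric matrices $S_k\ne\tilde S_k$ that have a common positive definite limit $S$.

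There is an affine map $T_k$ with linear part $\tilde S_kS_k^{-1}$ that carries $Q(x^k)$ to $Q(\tilde x^k)$. Both polygons are inscribed in $P$ and the linear part tends to the identity, so $T_k\to\id$. After passing to a subsequence, $(T_k-\id)/\|T_k-\id\|$ converges to an affine vector field $\xi\ne0$. Its linear part has the form $S'S^{-1}$ with $S'$ symmetric, and is therefore diagonalisable over $\R$.

Consider a side of $P$ with outer normal $\nu$. Choose $p_k,q_k\in Q(x^k)$ such that $p_k$ and $T_kq_k$ lie on this side. As $T_kp_k$ and $q_k$ lie in $P$,
\[
\langle T_kp_k-p_k,\nu\rangle\le0\le\langle T_kq_k-q_k,\nu\rangle .
\]
In the limit we obtain points $p,q$ of the side with $\langle\xi(p),\nu\rangle\le0\le\langle\xi(q),\nu\rangle$. So the normal component of $\xi$ has a zero on every side, contrary to Lemma~\ref{lem:rigid}.

Both $\Hom(C_5,K_{n+2})$ and $V$ are closed manifolds of dimension $2n-1$ \cite{CL06}. By invariance of domain $\kappa_5$ is a local homeomorphism, and hence a covering of a union of components of $V$. For $n\ge3$ the manifold $V$ is simply connected, and the complex is connected by Theorem~\ref{thm:main}. So $\kappa_5$ is a homeomorphism.

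For $n\le2$ the map is a restriction of the one for $n=3$, and hence injective. It is onto because its image is a non-empty invariant union of components: $V$ is connected for $n=2$, and $\sigma$ exchanges its two components for $n=1$.
\end{proof}

\end{document}
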